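\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}

\begin{document}

\title{Borel-fixed ideals and maximal tangent spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Let $S=\Bbbk[x,y,z]$ be a polynomial ring over a field and $\m=(x,y,z)$. An ideal $I$ of finite colength $d\ge 1$ defines a point of the Hilbert scheme of $d$ points in $\mathbb A^3$. The tangent space at this point has dimension
$$T(I):=\dim_\Bbbk\Hom_S(I,S/I).$$
We write $\tau(d)$ for the largest value of $T(I)$ in colength $d$. The {\it initial degree} of $I$ is the least degree of a nonzero polynomial in $I$. It is at most $k$, where $k$ is the integer determined by
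$$\binom{k+2}{3}\le d<\binom{k+3}{3}.$$

Let $E(d)$ be the lex-segment ideal of colength $d$ with $\m^{k+1}\subset E(d)\subseteq\m^k$. In 1978 Brian\c con and Iarrobino [BI] conjectured that $\tau(d)=T(E(d))$. For the tetrahedral numbers $d=\binom{k+2}{3}$, where $E(d)=\m^k$, this was proved up to a factor $4/3$ by Ramkumar and Sammartano [RaS], and then in full by Mackenzie and Rezaee [MR]. For other $d$ the equality can fail. Sturmfels [St] found the counterexamples $d=8$ and $d=16$, and [RaS] contains infinitely many. This left open the problem of describing the most singular points for arbitrary $d$.

Rezaee [Re, Conjecture B] conjectured that a Borel-fixed ideal with $T(I)=\tau(d)$ has initial degree exactly $k$. Ascott, Rezaee and Zhou [ARZ] made a stronger prediction: the maximum $\tau_p(d)$ of $T$ over the Borel-fixed ideals of colength $d$ and initial degree $p$ should increase with $p$. The inequality
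\begin{equation}\label{MR}
\tau_p(d)\le(2p+1)d-2\binom{p+2}{4}
\end{equation}
of [MR] gives Rezaee's conjecture for tetrahedral $d$. Recently Rezaee and Saberi [ReS] proved it for a large class of colengths by comparing a new upper bound with the tangent spaces of explicit ideals. To our knowledge, both conjectures have remained open for general $d$.

In this paper we prove both conjectures in three variables for every colength (Theorem \ref{monotone} and Corollary \ref{Rezaee}). The conclusion applies to all ideals and in all characteristics: a most singular point lies on no surface of degree less than $k$. We also find the exact maximum at the colengths
$$d_\al=\binom{k+2}{3}+\al(k+1)-\binom{\al}{2}\qquad(0\le\al\le k),$$
where the prediction of Brian\c con and Iarrobino turns out to be correct (Theorem \ref{exact}):
$$\tau(d_\al)=T(E(d_\al))=\binom{k+1}{2}\binom{k+2}{2}+\al k(k+2)+3\binom{\al+1}{2}.$$
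For every other $d$ we determine $\tau(d)$ up to an error $O(d^{2/3})$ (Corollary \ref{all}), whereas the error of (\ref{MR}) can be of order $d$. The conjectures of [Re] and [ARZ] were also stated for more than three variables, and we do not treat that case.

One step uses a counting argument like that in the work of Hoa and Trung [HT] on reduction numbers. If a monomial lies outside a Borel-fixed ideal, then so does every monomial that specializes to it. By counting these monomials they showed that lex-segment ideals have the largest reduction numbers. Since the $2$-reduction number of $S/I$ is $p-1$ for a strongly stable ideal $I$ of initial degree $p$ [HT, Corollary 1.4], Rezaee's conjecture says that the most singular ideals are extremal in this sense as well. We cut $I$ into slices $J_u\subseteq\Bbbk[y,z]$, as in [RaS], and apply the counting argument to the colon ideals $J_u:J_v$. Their colengths control the error in (\ref{MR}). The main step is to show that the sum of these colengths is minimized, up to an additive constant $2$, by certain lex-segment ideals modulo $x^p$ (Theorem \ref{main}).

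We always order the variables by $x>y>z$, and we put $R=\Bbbk[y,z]$ and $\n=(y,z)R$. The length of a module is denoted by $\ell$.

\section{Strongly stable ideals}

A {\it specialization} of a monomial is obtained by replacing some of its linear factors by larger variables. A monomial ideal is {\it strongly stable} if it is closed under specialization. In characteristic zero these are exactly the Borel-fixed ideals [Ei, Section 15.9]. The initial degree of a strongly stable ideal $I$ is the least $p$ with $x^p\in I$.

For $p\ge1$ and $d\ge\binom{p+2}{3}$, let $\tau_p(d)$ be the maximum of $T(I)$ over the strongly stable ideals of colength $d$ and initial degree $p$. For a monomial ideal, $T(I)$ does not depend on the field [RaS, Section 1]. Hence neither does $\tau_p(d)$.

\begin{Lemma}\label{reduce}
{\rm (i)} Over any field, an ideal $I$ of colength $d$ and initial degree $p$ satisfies $T(I)\le\tau_p(d)$.

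{\rm (ii)} $\tau_p(d+1)\ge\tau_p(d)+3$.
\end{Lemma}

\begin{proof}
By semicontinuity, $T$ does not decrease when we pass to an initial ideal. For a degree compatible term order, this passage preserves the colength and the initial degree. So we may assume in (i) that $I$ is a monomial ideal, and then that $\Bbbk=\mathbb C$. The generic initial ideal of $I$ is now strongly stable and has the Hilbert function of $I$. This gives (i).

Let $I$ be a strongly stable ideal which attains $\tau_p(d)$. The ideal $I\cap(x,y,z-1)$ has colength $d+1$, and its initial degree is $p$ because it contains $x^p$. The new reduced point adds $3$ to the dimension of the tangent space. Thus (ii) follows from (i).
\end{proof}

For the rest of this section, $I$ is a strongly stable ideal of colength $d$ and initial degree $p$. Write
$$I=\bigoplus_{u\ge0}x^uJ_u,$$
where $J_0\subseteq J_1\subseteq\cdots$ are monomial ideals of $R$ and $J_p=R$. Let $o_u$ be the least integer with $y^{o_u}\in J_u$. Specializing $z$ to $y$ and $y$ to $x$, we see that
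$$J_u\subseteq\n^{o_u},\qquad o_0>o_1>\cdots>o_{p-1}>0.$$
For $0\le u<v<p$ put
$$c(u,v):=\ell\big(R/(J_u:J_v)\big).$$

We estimate $c(u,v)$ in the manner of [HT, Lemma 1.6], by finding a monomial outside $I$ and counting monomials which specialize to it.

\begin{Lemma}\label{colon}
Let $0\le u<v<p$ and $\delta=v-u$. Then

{\rm (i)} $c(u,v)\ge\binom{o_u-o_v+1}{2}\ge\binom{\delta+1}{2}$.

{\rm (ii)} If $J_v$ is not a power of $\n$, then $c(u,v)\ge\binom{\delta+1}{2}+\delta$.
\end{Lemma}

\begin{proof}
Since $y^{o_v}\in J_v$ and $J_u\subseteq\n^{o_u}$, we have $J_u:J_v\subseteq\n^{o_u-o_v}\subseteq\n^\delta$. This proves (i).

If $J_v\neq\n^{o_v}$, there is a monomial $g\in J_v$ of degree $o_v$, divisible by $y$, such that $gz/y\notin J_v$. Let $f\in R$ be one of the $\delta$ monomials of degree $\delta$ which are divisible by $z$. Then $x^ufg$ specializes to $x^uy^{\delta-1}zg$, and hence to $x^vgz/y\notin I$. Therefore $f\notin J_u:J_v$. Together with the monomials of degree less than $\delta$, this gives (ii).
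\end{proof}

We define the {\it excess} of the $v$-th slice and of $I$ by
$$\e_v(I):=\sum_{u<v}\Big[c(u,v)-\binom{v-u+1}{2}\Big],\qquad \e(I):=\sum_{v<p}\e_v(I).$$
These numbers are nonnegative by Lemma \ref{colon}.

As an $R$-module, $M=S/I$ is the direct sum of the modules $M_u=R/J_u$, $u<p$. The variable $x$ acts by the canonical surjections $M_u\to M_{u+1}$. It induces two endomorphisms of $\Ext^i_R(M,M)$, namely $x^*$ through the first argument and $x_*$ through the second. Let $\theta$ be the endomorphism $x_*-x^*$ of $\Ext^1_R(M,M)$.

The next formula identifies the error in (\ref{MR}). The use of duality over $R$ in this problem goes back to [RaS].

\begin{Theorem}\label{formula}
With the above notation,
$$T(I)=(2p+1)d-2\binom{p+2}{4}-2\e(I)-\rank\theta.$$
\end{Theorem}

\begin{proof}
We have $T(I)=\dim\Ext^1_S(M,M)$. Consider the exact sequence
$$0\to S\otimes_RM\to S\otimes_RM\to M\to0,$$
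whose first map is $x\otimes1-1\otimes x$. Applying $\Hom_S(-,M)$, we get an exact sequence
\begin{multline*}
0\to\Hom_S(M,M)\to\Hom_R(M,M)\to\Hom_R(M,M)\\
\to\Ext^1_S(M,M)\to\Ext^1_R(M,M)\overset{\theta}{\to}\Ext^1_R(M,M).
\end{multline*}
Since $\Hom_S(M,M)\cong M$, it follows that
$$T(I)=d+\dim\Ext^1_R(M,M)-\rank\theta.$$

Let $V=\Hom_\Bbbk(M,M)$. The modules $\Ext^i_R(M,M)$ are the cohomology of the Koszul complex $V\to V^2\to V$ of the commutators with $y$ and $z$. This complex has Euler characteristic zero, and the trace form identifies its second cohomology with the dual of its zeroth cohomology. Hence
$$\dim\Ext^1_R(M,M)=2\dim\Hom_R(M,M).$$
Finally, $\Hom_R(M_v,M_u)\cong(J_u:J_v)/J_u$ has dimension $\ell(M_u)$ if $v\le u$, and $\ell(M_u)-c(u,v)$ if $v>u$. As $\sum_{u<v<p}\binom{v-u+1}{2}=\binom{p+2}{4}$, we obtain
$$\dim\Hom_R(M,M)=pd-\binom{p+2}{4}-\e(I).\qedhere$$
\end{proof}

For a sequence $\mu=(\mu_0,\ldots,\mu_{p-1})$ of nonnegative integers put
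$$|\mu|:=\sum_u\mu_u,\qquad d(\mu):=\sum_u\binom{\mu_u+1}{2}.$$
If $\mu_0>\cdots>\mu_{p-1}>0$, we denote by $I_\mu$ the ideal with $J_u=\n^{\mu_u}$ for $u<p$ and $J_p=R$. It is strongly stable of colength $d(\mu)$ and initial degree $p$.

\begin{Corollary}\label{round}
For the ideal $I_\mu$ we have $\theta=0$ and
$$T(I_\mu)=|\mu|^2+\sum_{u<p}(2u+1)\mu_u+d(\mu).$$
\end{Corollary}

\begin{proof}
The module $\Ext^1_R(M_u,M_v)$ is the quotient of $\Hom_R(\n^{\mu_u},M_v)$ by the maps which extend to $R$. Let $\varphi:\n^{\mu_u}\to M_v$ be a homogeneous map which sends the generators to degree at most $\mu_v-2$. Since $\n^{\mu_u}$ has a linear presentation, $\varphi$ lifts to a map $\n^{\mu_u}\to R$. The lift extends to $R$ because $R$ has depth two. So $\Ext^1_R(M_u,M_v)$ is spanned by the classes of maps with image in the socle of $M_v$.

Such a class is killed by $x_*$, since the socle of $M_v$ maps to zero in $M_{v+1}$. It is killed by $x^*$, since $J_{u-1}\subseteq\n J_u$ for $u\ge1$. Thus $\theta=0$, and $T(I_\mu)=d(\mu)+2\dim\Hom_R(M,M)$ by the proof of Theorem \ref{formula}. For $u\le v$ we have
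\begin{multline*}
\dim\Hom_R(M_u,M_v)+\dim\Hom_R(M_v,M_u)\\
=\binom{\mu_v+1}{2}+\binom{\mu_u+1}{2}-\binom{\mu_u-\mu_v+1}{2}=\mu_u\mu_v+\mu_v.
\end{multline*}
Hence $2\dim\Hom_R(M,M)$ is the sum of $\mu_u\mu_v+\min\{\mu_u,\mu_v\}$ over all ordered pairs $(u,v)$, which gives the formula.
\end{proof}

\section{Lex-segment ideals}

For integers $t\ge p$ and $0\le\al<p$, let $\mu=\mu(p,t,\al)$ be the sequence
$$\mu_u=\begin{cases}t-u+1&\text{if }0\le u<\al,\\ t-u&\text{if }\al\le u<p.\end{cases}$$
Then $I_\mu=(x^p)+x^\al\m^{t-\al}+\m^{t+1}$ is the sum of $(x^p)$ and a lex-segment ideal. We will show that it nearly attains $\tau_p(d(\mu))$.

We first need a colength version of the hyperplane restriction theorem (cf. [G], [ERV]). In three variables it has a short direct proof.

\begin{Lemma}\label{restrict}
Let $\mu_0\ge\cdots\ge\mu_{p-1}\ge0$ be integers with $\mu_i-\mu_u\le u-i+1$ for all $i<u<p$. Let $I$ be a strongly stable ideal of colength $d$ which contains $x^p$.

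{\rm (i)} If $d\le d(\mu)$, then $\sum_{u<p}o_u\le|\mu|$.

{\rm (ii)} If $d\ge d(\mu)$, then $\ell(S/(I:z^j))\ge d(\mu^{(j)})$ for all $j\ge0$, where $\mu^{(j)}_u=\max\{\mu_u-j,0\}$.
\end{Lemma}

\begin{proof}
Here some of the $o_u$ may vanish, but we still have $o_{u+1}\le\max\{o_u-1,0\}$. We claim that
\begin{equation}\label{major}
\sum_{u<p}o_u\ge|\mu|\quad\text{implies}\quad\sum_{u<p}\binom{o_u}{2}\ge\sum_{u<p}\binom{\mu_u}{2}.
\end{equation}
Suppose that a partial sum $\sum_{u\le i}(o_u-\mu_u)$ is negative, and take $i$ minimal. Then $o_i\le\mu_i-1$. For $u>i$ we get $o_u\le\max\{\mu_i-1-(u-i),0\}\le\mu_u$, so that $\sum o_u<|\mu|$. Under the hypothesis of (\ref{major}), all partial sums are therefore nonnegative. By convexity and summation by parts,
$$\sum_u\Big[\binom{o_u}{2}-\binom{\mu_u}{2}\Big]\ge\sum_u\mu_u(o_u-\mu_u)\ge0,$$
as claimed.

Since $\ell(S/(I,z))=\sum o_u$ and $\ell(R/J_u)\ge\binom{o_u+1}{2}$, we have
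$$\ell(S/(I:z))=d-\sum o_u\ge\sum\binom{o_u}{2}.$$
If $\sum o_u>|\mu|$, then (\ref{major}) gives $\ell(S/(I:z))\ge d(\mu^{(1)})$, and so $d>|\mu|+d(\mu^{(1)})=d(\mu)$. This proves (i), and also (ii) for $j=1$ in this case. If $\sum o_u\le|\mu|$ and $d\ge d(\mu)$, then
$$\ell(S/(I:z))\ge d(\mu)-|\mu|=d(\mu^{(1)}).$$
The ideal $I:z$ is strongly stable and contains $x^p$, and $\mu^{(1)}$ satisfies the assumption on $\mu$. Hence (ii) follows by induction on $j$.
\end{proof}

\begin{Theorem}\label{main}
Let $\mu=\mu(p,t,\al)$, and let $I$ be a strongly stable ideal of colength $d(\mu)$ and initial degree $p$. Then $\e(I)\ge\e(I_\mu)-2$. Consequently,
$$T(I_\mu)\le\tau_p(d(\mu))\le T(I_\mu)+4.$$
\end{Theorem}

\begin{proof}
The second statement follows from the first by Theorem \ref{formula} and Corollary \ref{round}.

Write $\e_v=\e_v(I)$ and $\e_v^*=\e_v(I_\mu)$. Then $\e_v^*=0$ for $v<\al$, and
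\begin{equation}\label{star}
\e_v^*=\sum_{u<\al}(v-u+1)=\binom{v+1}{2}-\binom{v-\al+1}{2}+\al\qquad(\al\le v<p).
\end{equation}
For $0\le i\le p$ we have
\begin{equation}\label{cut}
\sum_{0\le u<i\le v<p}(v-u+1)=\tfrac12\,i(p-i)(p+2).
\end{equation}
In particular, $\e(I_\mu)=\frac12\al(p-\al)(p+2)$.

Let $a$ and $b$ be the least nonnegative integers such that
$$x^ay^{t-a}\in I,\qquad x^bz^{t-b}\in I.$$
Then $a\le b\le p$. By specialization, for $v<p$ we have $y^{t-v}\in J_v$ if and only if $v\ge a$, and $z^{t-v}\in J_v$ if and only if $v\ge b$.

\smallskip
{\it Case 1: $a\ge\al$.} For an integer $s\le t$, let $n_s$ be the number of indices $u<p$ with $u+o_u\le s$. Since $u+o_u$ is nonincreasing, these are the last $n_s$ indices. Moreover $n_s\le n_t=p-a\le p-\al$.

Fix $u<v<p$, and put $\delta=v-u$ and $j=o_u-o_v-\delta$. The condition $u<p-n_s\le v$ means that $v+o_v\le s<u+o_u$, so it holds for at most $j$ values of $s$. By Lemma \ref{colon} (i),
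$$c(u,v)-\binom{\delta+1}{2}\ge\binom{\delta+j+1}{2}-\binom{\delta+1}{2}\ge j(\delta+1).$$
Summing over all pairs and using (\ref{cut}), we obtain
$$\e(I)\ge\frac{p+2}{2}\sum_{s\le t}n_s(p-n_s)\ge\frac{p+2}{2}\,\al\sum_{s\le t}n_s.$$
By Lemma \ref{restrict} (i),
$$\sum_{s\le t}n_s=\sum_{u<p}\max\{t+1-u-o_u,0\}\ge\sum_{u<p}(t+1-u-\mu_u)=p-\al.$$
Thus $\e(I)\ge\e(I_\mu)$ in this case.

\smallskip
{\it Case 2: $a<\al$.} First let $\max\{b,\al\}\le v<p$. Then $z^{t-v}\in J_u$ for all $u\ge v$, and $J_u:J_v\subseteq J_u:z^{t-v}$ for $u<v$. Lemma \ref{restrict} (ii) gives
\begin{equation}\label{empty}
\sum_{u<v}c(u,v)\ge\ell(S/(I:z^{t-v}))\ge d(\mu^{(t-v)})=\sum_{u<v}\binom{v-u+1}{2}+\e_v^*.
\end{equation}
Hence $\e_v\ge\e_v^*$ for these $v$. If $b\le\al$, this already shows that $\e(I)\ge\e(I_\mu)$. So assume that $b>\al$.

Now let $a\le v<b$. The ideal $J_v$ contains $y^{t-v}$ but not $z^{t-v}$, so it is not a power of $\n$. By Lemma \ref{colon} (ii), each $u<v$ contributes at least $v-u$ to $\e_v$. If $u<a$, then $o_u\ge t-u+1$ while $o_v\le t-v$, and the contribution is at least $v-u+1$ by Lemma \ref{colon} (i). Therefore
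\begin{equation}\label{partial}
\e_v\ge\binom{v+1}{2}+a\qquad(a\le v<b).
\end{equation}
Put $r=\al-a$. For $\al\le v<b$, comparison with (\ref{star}) yields
$$\e_v-\e_v^*\ge\binom{v-\al+1}{2}-r\ge(v-\al)-r.$$
So the sum of these differences is at least $-\binom{r+1}{2}$. Applying (\ref{partial}) also to $a\le v<\al$, we arrive at
\begin{equation}\label{balance}
\e(I)-\e(I_\mu)\ge\sum_{v=a}^{\al-1}\binom{v+1}{2}-\binom{r+1}{2}+\sum_{v=b}^{p-1}(\e_v-\e_v^*).
\end{equation}
The terms of the last sum are nonnegative. If $a\ge1$, the first sum is at least $1+2+\cdots+r$, and the right side is nonnegative. If $a=0$, the first two terms add up to $\binom{\al+1}{3}-\binom{\al+1}{2}$. This number equals $-1,-2,-2$ for $\al=1,2,3$, and it is nonnegative for $\al\ge4$.
\end{proof}

When $I_\mu$ is itself a lex-segment ideal with $t=p$, the constant $4$ can be removed. We will use the fact that $T(I)\equiv\ell(S/I)\pmod 2$ for every monomial ideal $I\subset S$ of finite colength ([MNOP], see also [RaS]).

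\begin{Theorem}\label{sharp}
Let $\mu=\mu(p,p,\al)$. Then $\tau_p(d(\mu))=T(I_\mu)$.
\end{Theorem}

\begin{proof}
Let $I$ be strongly stable of colength $d=d(\mu)$ and initial degree $p$. We keep the notation of the previous proof. There we found $\e(I)\ge\e(I_\mu)$, and hence $T(I)\le T(I_\mu)$, except possibly when
$$a=0,\qquad1\le\al\le3,\qquad b>\al.$$
Assume that this holds. Since $y^p\in I$, we have $o_u=p-u$ for all $u<p$. Thus $\sum o_u=|\mu|-\al$.

Suppose that $b<p$. Then (\ref{empty}) applies to $v=p-1$, and
$$\ell(S/(I:z))=d-\sum o_u=d(\mu^{(1)})+\al.$$
It follows that $\e_{p-1}\ge\e_{p-1}^*+\al$. As $\binom{\al+1}{3}-\binom{\al+1}{2}\ge-\al$, inequality (\ref{balance}) gives $\e(I)\ge\e(I_\mu)$.

Suppose that $b=p$. Then $x^{p-1}z\notin I$. So none of the $\binom{p+1}{2}$ monomials of degree $p$ divisible by $z$ lies in $I$, while the other monomials of degree $p$ do. Hence the number of monomials of degree greater than $p$ outside $I$ is
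$$q=\al(p+1)-\binom{\al}{2}-\binom{p+1}{2}.$$
The conditions $q\ge0$, $1\le\al\le3$ and $\al<p$ leave four possibilities. Moreover, $\e(I)\ge\binom{p+1}{3}$ by (\ref{partial}). The values are as follows.
$$\begin{array}{c|cccc}
(p,\al)&(2,1)&(3,2)&(4,3)&(5,3)\\ \hline
q&0&1&2&0\\
\binom{p+1}{3}&1&4&10&20\\
\e(I_\mu)&2&5&9&21
\end{array}$$
For $(p,\al)=(4,3)$ we are done. In the other three cases Theorem \ref{formula} gives
$$T(I)\le T(I_\mu)+2-\rank\theta.$$
Since $T(I)\equiv d\equiv T(I_\mu)\pmod2$, it suffices to show that $\theta\ne0$.

In these cases $I$ contains all monomials of degree $p+1$, except for $z^4$ when $p=3$. In particular, $y^{p-2}z^3\in J_0$. Since $y^{p-1}z\notin J_0$, we have $J_0\subseteq(y^p,z^2)$. Since $y^p\in J_0$, there is an $R$-linear map $(y^p,z^2)\to M_0$ with $y^p\mapsto0$ and $z^2\mapsto1$. Its restriction $\varphi$ to $J_0$ defines a class in $\Ext^1_R(M_0,M_0)$. The image of this class under $\theta$ is the composite
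$$J_0\overset{\varphi}{\to}M_0\to M_1,$$
regarded as an element of $\Ext^1_R(M_0,M_1)=\Hom_R(J_0,M_1)$. The composite sends $y^{p-2}z^3$ to $y^{p-2}z$. This element is nonzero in $M_1$ because $xy^{p-2}z\notin I$. Thus $\theta\neq0$.
\end{proof}

\section{Rezaee's conjecture}

Theorem \ref{main} concerns only special colengths, but Lemma \ref{reduce} (ii) carries it over to all others with enough precision to prove the monotonicity conjecture of [ARZ]. As in [ReS], we play an upper bound against an explicit ideal of larger initial degree.

\begin{Theorem}\label{monotone}
If $p\ge1$ and $d\ge\binom{p+3}{3}$, then $\tau_p(d)<\tau_{p+1}(d)$.
\end{Theorem}

\begin{proof}
Order the sequences $\mu(p,t,\al)$ lexicographically by $(t,\al)$. Each one is obtained from its predecessor by adding $1$ to a single entry. The sequence $\mu(p,p+1,0)=(p+1,p,\ldots,2)$ belongs to an ideal of colength $\binom{p+3}{3}-1<d$. Hence there are two consecutive sequences $\nu$ and $\mu$ such that all entries of $\nu$ are at least $2$ and
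$$d(\nu)<d\le d(\mu).$$
Let $i<p$ be the index with $\mu_i=\nu_i+1$, and put
$$\mu'=(\nu_0,\ldots,\nu_{p-1},1).$$
This is a strictly decreasing sequence with $p+1$ entries. It satisfies
$$|\mu'|=|\mu|,\qquad d(\mu')=d(\nu)+1\le d,\qquad d(\mu)-d(\mu')=\nu_i.$$
By Corollary \ref{round},
$$T(I_{\mu'})-T(I_\mu)=2(p-i)-\nu_i.$$
On the other hand, Lemma \ref{reduce} (ii) and Theorem \ref{main} give
\begin{align*}
\tau_{p+1}(d)&\ge T(I_{\mu'})+3(d-d(\mu')),\\
\tau_p(d)&\le T(I_\mu)+4-3(d(\mu)-d).
\end{align*}
Subtracting, we get
$$\tau_{p+1}(d)-\tau_p(d)\ge2(p-i)+2\nu_i-4\ge2.\qedhere$$
\end{proof}

The following consequence contains [Re, Conjecture B] for three variables.

\begin{Corollary}\label{Rezaee}
Let $\binom{k+2}{3}\le d<\binom{k+3}{3}$. Over any field we have $\tau(d)=\tau_k(d)$, and every ideal $I$ of colength $d$ with $T(I)=\tau(d)$ has initial degree $k$. If such an ideal is $\m$-primary, then $I\subseteq\m^k$.
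\end{Corollary}

\begin{proof}
An ideal of colength $d$ has initial degree $p\le k$, because the polynomials of degree at most $k$ form a space of dimension $\binom{k+3}{3}>d$. So the first statement follows from Lemma \ref{reduce} (i) and Theorem \ref{monotone}.

If $I$ is $\m$-primary, then the ideal $I^*$ generated by the lowest degree forms of the elements of $I$ is a flat limit of ideals isomorphic to $I$. Hence $T(I^*)=\tau(d)$. Therefore $I^*$ has initial degree $k$, which means that $I\subseteq\m^k$.
\end{proof}

We now turn to the value of $\tau(d)$. Fix $k\ge1$. For $0\le\al\le k$, the ideal $x^\al\m^{k-\al}+\m^{k+1}$ is the lex-segment ideal $E(d_\al)$ of colength
$$d_\al=\binom{k+2}{3}+\al(k+1)-\binom{\al}{2}=\binom{k+3}{3}-\binom{k+2-\al}{2}.$$
The cases $\al=0$ and $\al=k$ of the next theorem already follow from (\ref{MR}).

\begin{Theorem}\label{exact}
For $0\le\al\le k$ we have
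$$\tau(d_\al)=T(E(d_\al))=\binom{k+1}{2}\binom{k+2}{2}+\al k(k+2)+3\binom{\al+1}{2}.$$
\end{Theorem}

\begin{proof}
By Corollary \ref{Rezaee}, $\tau(d_\al)=\tau_k(d_\al)$. If $\al<k$, then $E(d_\al)=I_\mu$ for $\mu=\mu(k,k,\al)$, and the first equality is Theorem \ref{sharp}. If $\al=k$, then $E(d_\al)=I_\mu$ for $\mu=\mu(k,k+1,0)$. This ideal has $\e=0$ and $\theta=0$, so the first equality follows from Theorem \ref{formula}.

For $\al=0$, Theorem \ref{formula} gives
$$T(\m^k)=(2k+1)\binom{k+2}{3}-2\binom{k+2}{4}=\binom{k+1}{2}\binom{k+2}{2}.$$
When we pass from $\al-1$ to $\al$, the three terms in Corollary \ref{round} increase by $k(k+1)+2\al-1$, by $2\al-1$ and by $k+2-\al$, respectively. The total increase is $k(k+2)+3\al$, which proves the second equality.
\end{proof}

Between these colengths, the lex-segment ideal misses the maximum by $O(d^{2/3})$.

\begin{Corollary}\label{all}
Let $0\le\al<k$ and $d_\al\le d<d_{\al+1}$. Put $L=\tau(d_\al)+3(d-d_\al)$. Then
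$$L\le T(E(d))\le\tau(d)\le L+k^2-k+6\al.$$
In particular, if $d=\binom{k+2}{3}+\xi\binom{k+2}{2}$ with $0\le\xi<1$, then
$$\tau(d)=\binom{k+1}{2}\binom{k+2}{2}+\big(1-\sqrt{1-\xi}\,\big)k^3+O(k^2),$$
uniformly in $\xi$.
\end{Corollary}

\begin{proof}
We may assume that $\Bbbk=\mathbb C$. Put $w=d-d_\al$, and let $W$ be the set of the $w$ lexicographically smallest monomials of degree $k$ in $E(d_\al)$. Choose $w$ points outside the origin on which the elements of $W$ are linearly independent functions. Let $I$ be the intersection of their ideal with $E(d_\al)$. Then $I$ has colength $d$ and $T(I)=L$.

A nonzero polynomial of degree at most $k$ in $I$ is a form of degree $k$ in $E(d_\al)$. Its leading monomial in the graded lexicographic order is not in $W$, for otherwise the form would be a linear combination of $W$. So the initial ideal of $I$ contains none of the $d$ monomials outside $E(d)$. It must therefore be $E(d)$, and $L\le T(E(d))$.

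By Lemma \ref{reduce} (ii) and Corollary \ref{Rezaee},
$$\tau(d)\le\tau(d_{\al+1})-3(d_{\al+1}-d).$$
Since $d_{\al+1}-d_\al=k+1-\al$ and $\tau(d_{\al+1})-\tau(d_\al)=k(k+2)+3(\al+1)$, the right side is $L+k^2-k+6\al$.

For the last statement, let $\al\le k$ be maximal with $d_\al\le d$. If $\al=k$, then $d=d_k$. In all cases we get $\tau(d)=T(\m^k)+\al k^2+O(k^2)$. Moreover,
$$\binom{k+1-\al}{2}<(1-\xi)\binom{k+2}{2}\le\binom{k+2-\al}{2},$$
so that $\al=(1-\sqrt{1-\xi}\,)k+O(1)$.
\end{proof}

For comparison, (\ref{MR}) gives the upper bound with $\xi k^3$ in place of the term $(1-\sqrt{1-\xi}\,)k^3$. We close with two examples.

\begin{Example}
{\rm For $k=3$ the colengths $d_\al$ are $10,14,17,19$. By Theorem \ref{exact}, the corresponding maxima are $60,78,99,123$. The bound (\ref{MR}) gives $60,88,109,123$. In general it exceeds $\tau(d_\al)$ by exactly $\al(k-\al)(k+2)$.}
\end{Example}

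\begin{Example}
{\rm The difference $\tau(d)-L$ in Corollary \ref{all} is unbounded. Let $\binom{j+2}{3}\le k$ and $d=\binom{k+2}{3}+\binom{j+2}{3}$, so that $\al=0$. The disjoint union of two fat points of orders $k$ and $j$ shows that
$$\tau(d)-L\ge\binom{j+1}{2}\binom{j+2}{2}-3\binom{j+2}{3}=6\binom{j+2}{4}.$$
If $j$ is as large as possible, this is of order $d^{4/9}$. We do not know the exact value of $\tau(d)$ for general $d$ between $d_\al$ and $d_{\al+1}$.}
\end{Example}

\section*{References}

\noindent [ARZ] A.~Ascott, F.~Rezaee and Z.~Zhou, A monotonicity conjecture for the local maximal singularity of the Hilbert scheme of points, arXiv:2506.17704.\par

\noindent [BI] J.~Brian\c con and A.~Iarrobino, Dimension of the punctual Hilbert scheme, J. Algebra 55 (1978), 536--544.\par

\noindent [Ei] D.~Eisenbud, Commutative Algebra with a View Toward Algebraic Geometry, Springer, 1995.\par

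\noindent [ERV] J.~Elias, L.~Robbiano and G.~Valla, Number of generators of ideals, Nagoya Math. J. 123 (1991), 39--76.\par

\noindent [G] M.~Green, Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann, in: Algebraic Curves and Projective Geometry (Trento, 1988), Lecture Notes in Math. 1389, Springer, 1989, 76--86.\par

\noindent [HT] L.~T.~Hoa and N.~V.~Trung, Borel-fixed ideals and reduction number, J. Algebra 270 (2003), 335--346.\par

\noindent [MR] O.~Mackenzie and F.~Rezaee, A proof of the Brian\c con-Iarrobino Conjecture in three dimensions, arXiv:2508.21717.\par

\noindent [MNOP] D.~Maulik, N.~Nekrasov, A.~Okounkov and R.~Pandharipande, Gromov-Witten theory and Donaldson-Thomas theory, I, Compositio Math. 142 (2006), 1263--1285.\par

\noindent [RaS] R.~Ramkumar and A.~Sammartano, On the tangent space to the Hilbert scheme of points in $\mathbf P^3$, Trans. Amer. Math. Soc. 375 (2022), 6179--6203.\par

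\noindent [Re] F.~Rezaee, Conjectural criteria for the most singular points of the Hilbert schemes of points, arXiv:2312.04520.\par

\noindent [ReS] F.~Rezaee and P.~Saberi, An obstruction to the maximal singularity of the Hilbert scheme of points on threefolds, arXiv:2609.04054.\par

\noindent [St] B.~Sturmfels, Four counterexamples in combinatorial algebraic geometry, J. Algebra 230 (2000), 282--294.\par

\end{document}
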